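# The String Statistics Problem in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The string statistics problem asks for an index that returns the maximum number of non-overlapping occurrences of a pattern in a text. Its classical solution is the minimal augmented suffix tree of Apostolico and Preparata. Since 2002, the fastest construction of this tree has taken O(n log n) time. We give a deterministic O(n)-time construction, which is optimal. The logarithm is removed by a charging argument resembling the one behind the recent linear-time algorithm for Subtree Mode: in a leaf-colored tree, pay for a color only at the nodes where it branches.

## 1. Introduction

Let S be a text of length n. For a word P, let c(P) be the maximum number of pairwise non-overlapping occurrences of P in S. Unlike the ordinary number of occurrences, c can change inside an edge of the suffix tree.

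The *minimal augmented suffix tree* (MAST) is the suffix tree with the fewest additional unary nodes that make c constant on each edge. Here an edge includes its lower endpoint but not its upper one. Every non-root node is labeled with its value of c.

**Previous results.**

- Apostolico and Preparata [1] introduced the MAST and built it in O(n log² n) time.
- Brodal, Lyngsø, Östlin and Pedersen [2] improved this to O(n log n). They also noted that the MAST has size O(n), by the bound on distinct squares in [3].
- Bannai, Inenaga and Köppl [4] computed its tree topology, without the counts, in O(n) time.
- Radoszewski [5] built the related Cover Suffix Tree in O(n) time. He left open whether his approach can help to improve the O(n log n) bound for the MAST.

Recent work [6, 7] gives smaller indexes for the same queries. To our knowledge, O(n log n) has remained the best bound for computing the counts, even over a binary alphabet.

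**Theorem 1.** *The MAST of a text of length n over an integer alphabet of size n^{O(1)}, including all its counts, can be constructed deterministically in O(n) time and space on the word RAM.*

This is optimal, since the tree has at least n nodes. A query is an ordinary suffix-tree search and takes O(|P|) time over a constant alphabet.

One scan of the nodes now solves each of the following problems in O(n) time:

- For all k simultaneously, find a longest substring with at least k non-overlapping occurrences.
- Find a substring maximizing (c(P)−1)(|P|−1). Maximizing such a score is the selection step of greedy textual substitution [8].

**Overview.** Zhou et al. [9] compute the most frequent leaf color in every subtree of a tree in linear time. They avoid the logarithmic cost of smaller-to-larger merging by splitting the tree into single-color trees. A color is then paid for only at lowest common ancestors (LCAs) of its own leaves. This use of LCAs goes back to Hui [10].

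We apply a similar charging principle to a hierarchy of text intervals. We split the occurrences of all substrings into O(n) groups, called *items*, by position and length. Our cost per item is roughly the number of ways in which a pattern of that item can overlap itself. For patterns of length about τ this number can be Θ(τ), which on its own gives only O(n log n) over all scales.

Many self-overlaps, however, require periodic prefixes of high exponent. We color the ends of runs by period and exponent. An expensive item then forces colors of comparable total weight to *branch* near it, at its own scale. The single-color trees have linear total weight, so the total cost is linear.

Section 3 proves this charging bound. Sections 4 and 5 give a counting algorithm whose running time adapts to it. Sections 6 and 7 construct the items, and Section 8 merges the counts into the suffix tree.

We also use three other ideas. Grouping the occurrences of a periodic pattern follows [1, 2]. The divide and conquer is in the spirit of Main and Lorentz [11]. Accumulating values along suffix links and rotations of squares follows [5]. We make no attempt to optimize constants.

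## 2. Preliminaries

Write S[i..j) for the fragment at positions i, …, j−1. As usual, the last letter of S is unique. The smallest period of X is per(X). A *border* of X is a nonempty proper prefix that is also a suffix. Logarithms are binary.

A *run* of period p is a fragment [a,b) with smallest period p and b−a ≥ 2p that cannot be extended with period p. Its *exponent* is (b−a)/p.

We use the Fine–Wilf lemma: a word of length at least p+q with periods p and q has period gcd(p,q). We also use these standard facts:

- Two occurrences of X start at least per(X) apart.
- Inside a run of period p, equal fragments of length at least p start at positions congruent modulo p. Fragments of length at least 2p have smallest period p.
- Distinct runs of periods p and q share fewer than p+q positions, and fewer than p if p = q.

Let 𝒩 be the set of words spelled by suffix-tree nodes. It is closed under taking suffixes. Let 𝒬 be the set of nonempty words P such that PP occurs in S. We use the following deterministic results.

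**(T1)** After O(n) preprocessing, each of these queries takes O(1) time [12]:

- Find the longest common prefix or suffix of two fragments.
- Find the occurrences of a fragment X in a fragment of length less than 2|X|, as an arithmetic progression.
- Test whether per(X) ≤ |X|/2 and, if so, return the run extending X.

**(T2)** All runs can be computed in O(n) time, and their exponents sum to O(n) [13, 14].

**(T3)** We have |𝒬| = O(n) [3]. The suffix tree [15], and the tree 𝒯 obtained from it by making 𝒬 explicit, can be built in O(n) time. This includes one occurrence of PP for each P ∈ 𝒬 [4, 5]. A batch of O(n) fragments can be located in either tree in O(n) time [16].

## 3. Charging self-overlaps to branching colors

For a word U, let Π(U) be the set of integers p such that:

- U has a prefix of length at least 2p with smallest period p, and
- p is not a period of U.

For p ∈ Π(U), let p·e_p(U) be the length of the longest prefix of U with period p. Put

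$$\omega(U)=\sum_{p\in\Pi(U)} e_p(U).$$

**Lemma 2.** *Let U be a nonempty prefix of P. The number of borders of P of length at most |U| is at most 1 + log|U| + ω(U) + |U|/per(U).*

*Proof.* If two borders have lengths m < m′ ≤ 2m, the longer one has period m′−m ≤ m′/2. So the lengths of the borders X with per(X) > |X|/2 grow by factors greater than 2. There are at most 1 + log|U| of these.

Group the other borders by their smallest period p. The borders in one group lie in the longest prefix of U with period p, and they end with the same p letters. Their lengths are therefore congruent modulo p. If p ∈ Π(U), the group has at most e_p(U) members. Otherwise p = per(U), and it has at most |U|/p members. ∎

In a rooted tree with colored leaves, a color *branches* at v if v is the LCA of two distinct leaves of that color. These nodes are exactly the internal nodes of the single-color tree of [9], and each has at least two children there. Hence

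> a color with m ≥ 1 leaves branches at no more than m−1 nodes. (1)

A *site* is a pair of integers (z,τ), with *position* 0 ≤ z ≤ n and *radius* 1 ≤ τ ≤ n. A word is *repeated at* (z,τ) if it has two occurrences inside [z−100τ, z+100τ] that start at least τ apart. The *weight* of the site is

$$W(z,\tau)=1+\log\tau+\max\{\omega(U): U\text{ is repeated at }(z,\tau)\},$$

where the maximum of the empty set is 0. Weights appear only in the analysis.

A multiset of sites is *sparse* if the following holds for every power of two R: each interval of length R contains the positions of O(1) sites with radius in [R,2R).

**Lemma 3.** *The total weight of a sparse multiset of sites is O(n).*

*Proof.* The terms 1 + log τ sum to O(Σ_R (n/R)(2 + log R)) = O(n). It remains to bound the ω-terms.

*The trees.* Choose L with 4^L > 3n. Take two complete 4-ary trees with 4^L bottom nodes. Place text position z at bottom node z in the first tree, and at bottom node z + (4^L−1)/3 in the second. A node of height k represents an interval of 4^k consecutive positions.

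Since (4^L−1)/3 ≡ (4^k−1)/3 modulo 4^k, a height-k boundary of one tree is at distance at least (4^k−1)/3 from every height-k boundary of the other. Given two positions at distance δ ≥ 1, take the least k with (4^k−1)/3 ≥ δ. Then 4^k ≤ 12δ, and the two trees cannot both separate the positions at height k. So in one tree their LCA represents an interval of length in (δ, 12δ].

*The colors.* For integers p, κ ≥ 1, give the color (p,κ) weight 2^κ. For every run [a,b) of period p and exponent at least 2^κ, attach a leaf of color (p,κ) below position b in both trees. In each tree, the leaves of a run of exponent e have total weight at most 2e.

Let load(v) be the total weight of the colors that branch at v. By (1) and (T2),

$$\sum_v \mathrm{load}(v)=O(n).$$

*The charge.* Call a node *near* (z,τ) if its interval meets [z−100τ, z+100τ] and has length in (τ, 2400τ].

Let U be repeated at (z,τ), with occurrences at u and u′. For p ∈ Π(U), write e = e_p(U). The period p breaks inside U. So u+pe and u′+pe are ends of runs of period p and exponent at least e.

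Both positions carry the color (p, ⌊log e⌋), whose weight exceeds e/2. Their distance lies in [τ, 200τ], so this color branches at a node near the site. Different values of p give different colors. Therefore

$$\omega(U)\le 2\sum_{v\text{ near }(z,\tau)}\mathrm{load}(v).$$

By sparseness, each node is near O(1) sites. Summing over the sites proves the lemma. ∎

## 4. Windows and tables

Appending a letter to a pattern can destroy occurrences, and it can create overlaps. The following representation separates these two effects.

The *lattice lines* x = m, y = m and y−x = m, for m ∈ ℤ, cut the plane into open unit triangles. A *window* is one of these triangles lying in the region 0 < x < y < n. Its *fragment* is S[⌊x⌋..⌈y⌉) and its *span* is ⌈y−x⌉. Neither depends on the point (x,y) chosen in the triangle.

A fragment S[i..j) of length at least 2 has exactly two windows:

- w⁺(i,j), of span j−i;
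- w⁻(i,j), of span j−i−1.

Two windows are *equivalent* if they spell the same word P and have the same span d. We denote their equivalence *class* by (P,d). Write w+δ for the translate of w by (δ,δ). Equivalent windows are always such translates of each other. Equivalent windows w and w+δ *overlap* if |δ| < d, which is the same as |δ| < y−x.

Let c(P,d) be the maximum number of pairwise non-overlapping windows in the class, or 0 if P does not occur. Then c(P) = c(P,|P|). The usual *greedy scan* attains c(P,d): go from left to right, and pick a window unless it overlaps the last one picked.

A *table of size B* consists of at most B lattice lines, kept in three sorted lists, and an O(1)-word value for every face of their arrangement. It represents a function on unit triangles. A line is *essential* for such a function if two triangles that share a side on it have different values.

**Lemma 4.** *For tables of size O(B), with B ≥ 1, each of the following takes O(B²) time:*

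1. *Translate a table.*
2. *Combine O(1) tables pointwise by a constant-time operation, taking the union of their lines.*
3. *List all edges of the arrangement, with the values on their two sides.*
4. *Simplify a table so that only essential lines remain.*

*Proof.* There are O(B²) faces. Each is the intersection of a vertical, a horizontal and a diagonal strip. The diagonal strips that meet a given rectangle are consecutive, and a monotone scan along each column of rectangles finds these ranges. We can therefore address a face by its three strip indices in O(1) time.

Translation is immediate. To combine tables, merge the sorted lists and map each new strip to the old strips that contain it. A face has at most six sides, and each neighbor differs from it in one strip index. This gives the list of edges.

To simplify, delete every line that has no edge with different values on its two sides. The old faces inside a new face are connected through deleted edges, so they have the same value. ∎

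## 5. Counting along a track

Fix h = 65. A *track* consists of:

- an integer interval J = [d₁,d₂];
- a set of classes that it *owns*, with spans in [d₁,d₂+1];
- a sequence of *items* D₁, …, D_m.

An item is a set of windows that contains at most one window of each class. Item D_t has a site, whose weight we denote by W_t.

For each class π, an automaton with states {1, …, h, ∞} reads the items in order, starting in state ∞. At item t, a *rule* depending on t and π maps the current state to a *bit* and an integer *output*. Both are 0 if π does not meet D_t.

If the bit is 1, the next state is 1. Otherwise the state increases by one, where values above h are read as ∞. Thus a finite state σ after item t means that the most recent bit 1 was produced at item t+1−σ.

For w ∈ D_t, let g_t(w) be the bit produced at item t for the class of w. Put g_t = 0 outside D_t. Let E_t be the number of essential lines of g_t.

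We require four properties, with absolute constants.

**(P1) Correctness.** The total output for π is c(π) if the track owns π, and 0 otherwise.

**(P2) Constant-size descriptions.** In O(1) time we can build:

- for any t, a constant-size table that describes D_t and the rule at item t for each of its windows;
- for any s and t, a constant-size *matching table* that gives, for each w ∈ D_t, the shift δ for which w+δ ∈ D_s is equivalent to w, or says that there is none.

**(P3) Dependence on the span.** Suppose d ∈ J, |Q| = d+1, and no two occurrences of Q start exactly d apart. Then the two windows of each occurrence of Q belong to the same items. Moreover, (Q,d) and (Q,d+1) have the same rule at every item.

**(P4) Complicated states have long, heavy histories.** For every t there are indices t = t₀ > t₁ > … > t_r, with t_j − t_{j+1} ≤ h, such that

$$E_t=O(r+1)\qquad\text{and}\qquad E_t=O(W_{t_j})\ \text{ for all } j.$$

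A family of integer-valued tables *represents* a function F on classes if

$$F(\pi)=\sum_f\sum_{w\in\pi}f(w)\quad\text{for every class }\pi.$$

**Proposition 5.** *For a track satisfying (P1)–(P4), we can compute in O(Σ_t W_t) time a family of tables that represents its total output. Each table vanishes outside one item. In the situation of (P3), each table has equal values on the two windows of every occurrence of Q.*

*Proof.* A table of size B on D_s can be *pulled back* to any D_t, so that w ∈ D_t gets the value of its equivalent window in D_s, or a default value if there is none. To do so, combine the matching table with the O(1) translates that it calls for. The result has size O(B) and takes O(B²) time.

For an interval I of item indices, let out_I(π,σ) and state_I(π,σ) be the total output and the final state when I is read from state σ.

*Step 1: products.* For any item D_s, we can tabulate out_I and state_I, for all start states and all windows of D_s, in O(|I|²) time and with size O(|I|). Pull back the rule of every item of I to D_s, and compose these tables in a balanced binary tree. Sizes add, so the time obeys T(k) = 2T(k/2) + O(k²).

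*Step 2: corrections.* Let I = (t,t′]. Let σ(π) be the state reached after item t by a scan that began at some earlier point in state ∞. Consider the correction

$$\mathrm{out}_I(\pi,\sigma(\pi))-\mathrm{out}_I(\pi,\infty). \tag{2}$$

It vanishes when σ(π) = ∞. If σ(π) = j is finite, then π has exactly one window in D_{t+1−j}.

So (2) is represented by at most h tables. The j-th table is supported on D_{t+1−j}. It equals (2) where σ = j, and it is 0 elsewhere. Given tables of size O(B) for σ on these items, and |I| ≤ B, Step 1 builds the correction tables in O(B²) time.

*Step 3: an interval read from state ∞.* We represent out_I(·,∞) recursively. For one item, use its rule table. Otherwise split I into halves I₁ and I₂, recurse on both, and add the correction (2) for I₂ with σ = state_{I₁}(·,∞). Step 1 supplies the tables for σ. The same recurrence gives O(|I|²) time.

*Step 4: adaptive phases.* Process the track from left to right. When a phase starts after item t, we hold simplified tables for g_s for all existing items s ∈ (t−h,t]. Let B be h plus the largest E_s among these items. In the first phase, B = h. The phase handles the next B items, or all remaining items if there are fewer.

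Pulling back the stored tables gives the true state after item t as a table of size O(B) on any item. Steps 2 and 3 then represent the true output of the phase.

If items remain, we also compute g_s for each of the last h items s of the phase. For this, apply the product for (t,s], tabulated on D_s, to the true state after t. The bit is 1 exactly when the resulting state is 1. Then simplify the table.

The phase takes O(B²) time. The new tables have size O(B), so the next phase has parameter B′ = O(B).

*Running time.* The first phase costs O(1). We charge each later phase, with parameter B′, to the phase before it, which has exactly B items.

We have B′ = h + E_s for one of the last h items s of that phase. Apply (P4) to s. At least min(r+1, ⌊B/h⌋) of the resulting indices lie in that phase. This number is Ω(B′), because B′ = O(r+1) and B′ = O(B).

Each of these items has weight Ω(B′), by (P4) and because weights are at least 1. Hence B′² is at most a constant times the total weight of the preceding phase. The total time is O(Σ_t W_t).

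Finally, the value of a produced table at w depends only on whether w lies in the table's item and on the sequence of rules for the class of w. So (P3) gives the last assertion. ∎

We now construct the tracks. For τ ∈ {1,2,4,…} and ℓ ∈ {16τ, 17τ, …, 31τ} with ℓ ≤ n, call [ℓ, ℓ+τ−1] a *band*. The bands are disjoint and cover [16,n]. Within a band, we treat words with smallest period above 3τ separately from the others.

## 6. Words with long periods

Each band has one track with J = [ℓ, ℓ+τ−1]. It owns the classes (P,d) with ℓ ≤ d ≤ ℓ+τ and per(P) > 3τ.

### Items

For u ≥ 0 with uτ+ℓ ≤ n, *cell u* consists of the windows with

$$u\tau<x<(u+1)\tau,\qquad \ell-1<y-x<\ell+\tau.$$

Their fragments lie within positions [uτ, uτ+ℓ+2τ). They all contain C₀ = S[(u+1)τ..uτ+ℓ), which has length ℓ−τ.

If per(C₀) > 3τ, the whole cell is one item, with *core* C₀.

Otherwise let [a,b) be the run extending C₀, with period q ≤ 3τ. A fragment containing C₀ has a period p ≤ 3τ if and only if it lies in [a,b). Indeed, Fine–Wilf applied to C₀ gives q | p. The fragment then contains a block of length p that is a power of a word of length q, so it has period q. The converse is clear.

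In this case the owned windows of the cell form at most two items:

- those with x < a, with core S[a−1..uτ+ℓ);
- those with x > a and y > b, with core S[(u+1)τ..b+1).

Discard empty items and order the rest by cell. In every case, the core C of an item is contained in all of its fragments, and

$$|C|\ge \ell-\tau,\qquad \mathrm{per}(C)>3\tau.$$

Equivalent owned windows are more than 3τ apart, so an item contains at most one window of each class. By (T1), each cell is handled in O(1) time.

An item of cell u gets the site (uτ,τ). There are at most 16 bands for each τ, so these sites, over all bands, are sparse.

### Rules and properties (P1)–(P3)

For w ∈ D_t and state σ, the bit and the output are both 0 if σ is finite and D_{t−σ} contains an equivalent window overlapping w. Otherwise both are 1.

Overlapping windows are less than 32τ apart, so their item indices differ by at most h = 65. The automaton therefore performs the greedy scan. This proves (P1).

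To match D_t with D_s, find the occurrences of the core of D_t in the text range of the cell of D_s. This is one (T1) query, since ℓ+2τ < 2(ℓ−τ). There are O(1) occurrences, and each gives a candidate shift δ.

For each candidate, two longest-common-extension queries give thresholds on x and y that characterize when w+δ is equivalent to w. Intersecting with D_t and D_s−δ gives the matching table. The rule tables follow from the matching tables. This proves (P2).

Within the allowed range of spans, membership in an item depends only on the fragment. Raising the span from d to d+1 affects only overlaps at distance exactly d. This proves (P3).

### Property (P4)

Fix an item D_t, with core C at position z₀. The *chain* of w ∈ D_t starts at w and repeatedly steps to the nearest equivalent window on the left, as long as that window overlaps the current one. The greedy scan always picks the leftmost window of a chain. So the chain determines g_t(w).

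Choose w* ∈ D_t whose chain has the largest total displacement Δ. Let P be its word, r its number of steps, and K the number of distinct step lengths. Let t₀, …, t_r be the indices of the items that contain this chain. Consecutive indices differ by at most h.

Distinct step lengths give distinct borders of P. Since |P|/per(P) = O(1), Lemma 2 gives

$$K=O(1+\log\tau+\omega(P)). \tag{3}$$

Let z₀ > z₁ > … > z_N = z₀−Δ be all starting positions of C in [z₀−Δ, z₀]. They are more than 3τ apart, so N = O(r). Define:

- ρ_i, the length of the longest common prefix of S[z_i..n) and S[z₀..n);
- λ_i, the length of the longest common suffix of S[0..z_i) and S[0..z₀).

For w ∈ D_t, the equivalent windows w−δ with 0 ≤ δ ≤ Δ are exactly the translates w−(z₀−z_i) for which x > z₀−λ_i and y < z₀+ρ_i. They include the whole chain of w. Hence g_t(w) is determined by the position of w relative to the lines

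$$x=z_0-\lambda_i,\qquad y=z_0+\rho_i,\qquad y-x=z_i-z_{i'}\quad(i<i').$$

Such a line can separate two windows of D_t only if, respectively, λ_i ≤ 2ℓ, ρ_i ≤ 2ℓ, or z_i−z_{i′} < ℓ+τ. Call these lines *relevant*. Every essential line of g_t is relevant or is one of the O(1) lines describing D_t.

Each i gives O(1) relevant lines, so E_t = O(r+1). This also settles the case r = 0. Assume now that r ≥ 1. We count the *distinct* relevant lines.

*Return words.* Put R_i = S[z_i..z_{i−1}+|C|) for 1 ≤ i ≤ N. The chain of w* supplies occurrences of C that include z₀ and z_N. So each R_i lies in the union of two consecutive fragments of that chain.

As a word, this union is determined by the step length. It has length O(τ), so it contains O(1) occurrences of C. Hence there are only O(K) distinct words R_i.

*Horizontal lines.* Ignore the O(1) indices with z₀−z_i ≤ 2ℓ. For any other i with ρ_i ≤ 2ℓ, let o ≥ 0 be the largest offset such that C occurs at z₀+o and o+|C| ≤ ρ_i. There are O(1) possible values of o.

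The word C also occurs at z_i+o, so z_i+o = z_j for some j ≥ 1. By the maximality of o, we have ρ_i−o < |R_j|. Thus ρ_i−o is the length of the longest common prefix of R_j and S[z₀+o..n). So ρ_i is determined by o and the word R_j, and it takes O(K) values.

*Vertical lines.* Ignore the O(1) indices with z_i−z_N ≤ 2ℓ. Apply the mirror image of the preceding argument to λ_i+|C|, reading leftwards from the right end of C. This again gives O(K) values.

*Diagonal lines.* The consecutive gaps z_{i−1}−z_i = |R_i|−|C| take O(K) values.

Any other relevant difference is a sum of between 2 and 10 consecutive gaps. Each of these gaps exceeds 3τ, so each is less than ℓ−2τ ≤ |C|−τ. Each is therefore an offset at which X = C[0..τ) occurs in C. Let p = per(X).

- If p > τ/2, there are O(1) such offsets, and so O(1) sums.
- If p ≤ τ/2, then Fine–Wilf shows that offsets at distance at most τ/2 are congruent modulo p. The offsets, and hence their sums, lie in O(1) residue classes. So there are O(τ/p) sums. In this case p ∈ Π(C) and e_p(C) ≥ τ/p, so this number is O(ω(C)).

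Together with (3), we obtain

$$E_t=O(1+\log\tau+\omega(P)+\omega(C)).$$

Every window in the chain of w* has a chain neighbor at distance between 3τ and 32τ. So both P and C are repeated at the site of every D_{t_j}. Hence E_t = O(W_{t_j}) for all j, which proves (P4). ∎

## 7. Words with short periods

For each band and each q ≤ 3τ, split the band into consecutive intervals of q integers, the last one possibly shorter. Each resulting interval J = [d₁,d₂] gets a track. It owns the classes (P,d) with per(P) = q and d₁ ≤ d ≤ d₂+1. Note that d₁ ≥ 16τ > 5q.

### Items

There is one item for each run [a,b) of period q and length at least d₁, in text order. It consists of the windows with

$$a<x<a+q,\qquad y<b,\qquad d_1-1<y-x<d_2+1.$$

The fragment of every owned window lies in exactly one of these runs. The item contains the first window, within its run, of each owned class that occurs there. Its site is (a+d₁, q).

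These sites, over all short-period tracks, are sparse. Suppose that two of them have radii in [R,2R) and positions at most R apart. Each run contains the 5R positions before its site. The two runs therefore share at least 4R positions, so they coincide.

For a fixed run, the values d₁ are q apart within a band, and the bands involved have length at least q/3. So only O(1) of its sites fall in an interval of length R.

In particular, there are O(n) items. To list them, bucket the runs by period, in text order. For each q, go through the intervals J in increasing order and discard runs shorter than d₁. Stop when no run remains, since the later tracks are empty. This takes O(n) time.

### Rules and properties (P1)–(P3)

Let w ∈ D_t lie in the run [a,b). Its equivalent windows in that run are w+jq for 0 ≤ j < μ. Two of them overlap exactly when their indices differ by less than k. Here

$$\mu=1+\lfloor (b-y)/q\rfloor,\qquad k=\lceil (y-x)/q\rceil.$$

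Runs of period q share fewer than q positions, and non-consecutive ones are disjoint. So an overlap between different runs can involve only the last window of the class in one run and its first window in the next run.

The bit will record whether the last window in the run is picked. Put β = 1 if the state is 1, the class occurs in the run of D_{t−1}, and its last window there overlaps w. Otherwise put β = 0. The greedy scan picks the indices β, β+k, β+2k, … below μ. Accordingly:

- the output is ⌈(μ−β)/k⌉;
- the bit is 1 exactly when μ−1 ≥ β and k divides μ−1−β.

This proves (P1).

To match two items with runs [a,b) and [a′,b′), search for S[a..a+q) in S[a′..a′+2q−1) using (T1). If there is no occurrence, the items have no class in common. Otherwise the occurrence fixes the shift modulo q, which leaves at most two candidate shifts. For each candidate δ, the matched windows are those with w in the first item and w+δ in the second.

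On an item, x, y and y−x range over intervals of length O(q). So μ, k and β have constant-size tables. This proves (P2).

In the situation of (P3), item membership, μ and β agree for the spans d and d+1. The values of k differ only if q divides d. In that case μ ≤ d/q, since no two occurrences are d apart. For both spans, only the index β can then be picked, so the rules agree. This proves (P3).

### Property (P4)

Write [a_s,b_s) for the run of item s, and call it run s. The *chain* of w ∈ D_t is now the longest sequence of indices t, t−1, …, t−r in which every two consecutive runs contain overlapping windows of the class of w. At the leftmost item of a chain we have β = 0. So the chain determines g_t(w).

Choose w* ∈ D_t with the largest r, and put t_j = t−j. Let P be the word of w*, starting at position i₀. For t−r ≤ s ≤ t, choose φ_s so that w*+φ_s is an equivalent window in run s.

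For any w ∈ D_t, its equivalent windows in run s are the translates w+δ with

$$\delta\equiv\varphi_s \pmod q,\qquad a_s<x+\delta,\qquad y+\delta<b_s.$$

No chain goes beyond item t−r. So g_t(w) is determined by the position of w relative to the lines

$$x\equiv a_s-\varphi_s,\quad y\equiv b_s-\varphi_s,\quad y-x\equiv\varphi_s-\varphi_{s-1},\quad y-x\equiv0 \pmod q,$$

where all indices lie in [t−r,t]. Each residue gives O(1) lines that separate windows of D_t. Hence E_t = O(r+1).

We next count distinct residues. For t−r < s ≤ t, let the last occurrence of P in run s−1 start at v, and let the first occurrence in run s start at v+γ. They overlap in a border of P of length |P|−γ < q.

The word Y = S[v..v+γ+|P|) is determined by γ. Run s−1 ends inside Y, and run s starts inside Y. So the longest prefix and the longest suffix of Y with period q determine b_{s−1}−v and a_s−v. Modulo q, we have

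$$b_{s-1}-\varphi_{s-1}\equiv i_0+(b_{s-1}-v),\qquad a_s-\varphi_s\equiv i_0+(a_s-v)-\gamma,\qquad \varphi_s-\varphi_{s-1}\equiv\gamma.$$

All three residues are thus determined by γ. Only O(1) residues in our list are not of this form.

Let U = P[0..2q), so that per(U) = q. Lemma 2 bounds the number of possible values of γ and gives

$$E_t=O(1+\log q+\omega(U)).$$

In every run of the chain, the 4q positions before the site contain two occurrences of U that start q apart. So U is repeated at each of these sites, and E_t = O(W_{t_j}) for all j. This proves (P4). ∎

## 8. Merging the counts: proof of Theorem 1

Apply Proposition 5 to all nonempty tracks. Their sites together form a sparse multiset. By Lemma 3, the total time is O(n). In particular, the resulting tables have O(n) edges in total. It remains to evaluate them at the nodes of 𝒯.

### Two kinds of differences

For a substring P of length d ≥ 1, define the following, where α ranges over all letters:

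$$H(P)=c(P,d)-\sum_\alpha c(P\alpha,d),\qquad V(P)=\sum_\alpha\bigl(c(P\alpha,d)-c(P\alpha,d+1)\bigr).$$

Then

$$c(P)=H(P)+V(P)+\sum_\alpha c(P\alpha). \tag{4}$$

If P ∉ 𝒩, all occurrences of P are followed by the same letter, so H(P) = 0. If P ∉ 𝒬, no two occurrences of P start exactly d apart, so V(P) = 0.

By (4), c is therefore constant on the edges of 𝒯. Its value at a node is the sum of H+V over the nodes in that node's subtree. It suffices to compute H on 𝒩 and V on 𝒬.

First let d ≥ 16. Every class of span d or d+1 is owned by exactly one track with d ∈ J. Let f range over the tables of these tracks, and let i range over the occurrences of P. Then

$$H(P)=\sum_f\sum_i\Bigl(f(w^+(i,i+d))-f(w^-(i,i+d+1))\Bigr),$$

$$V(P)=\sum_f\sum_i\Bigl(f(w^-(i,i+d+1))-f(w^+(i,i+d+1))\Bigr).$$

Triangles beyond the end of the text have value 0.

A summand of H is the jump of f across the line y = i+d, for i < x < i+1. A summand of V is its jump across the line y−x = d, for the same range of x.

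The jump is constant along an edge of the table. An edge with a nonzero jump is bounded and has integer endpoints. After restricting to d ∈ J, we therefore have O(n) updates of two kinds:

- **Horizontal:** for a fixed j, add a given integer to H(S[i..j)) for all i in an interval.
- **Diagonal:** for a fixed d, add a given integer to V(S[i..i+d)) for all i in an interval.

### Horizontal updates

We need their effect only on 𝒩. For each j, compute the length ν(j) of the longest suffix of S[0..j) that belongs to 𝒩. To do so, locate the reversals of all words of 𝒩 in the suffix tree of the reversed text, using (T3). Then propagate the greatest located length down to the leaves. This takes O(n) time.

Since 𝒩 is suffix-closed, S[i..j) ∈ 𝒩 exactly when j−i ≤ ν(j). Clip each update to this range. What remains is empty or a vertical path in the tree of suffix links.

Locate the endpoints of all these paths by (T3). For each path, add its value at the lower end and subtract it at the parent of the upper end. Subtree sums in the suffix-link tree then give H.

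### Diagonal updates

Consider an update with a nonzero value, and any i in its interval. By the last assertion of Proposition 5, the word S[i..i+d+1) has two occurrences exactly d apart. Hence S[i..i+d) ∈ 𝒬 and S[i+d] = S[i].

The words of the update are therefore P, rot(P), rot²(P), …, where rot moves the first letter to the end. All of them lie in 𝒬.

The map rot is injective, so it organizes 𝒬 into disjoint paths and cycles. We can build these by (T3), because rot(P) is a fragment of the known occurrence of PP. We also locate the first word of each update by (T3).

Each update now adds its value along an interval of a path, or along some number of full turns of a cycle followed by an interval. Difference arrays perform all these updates in O(n) time and give V.

### Finishing

Subtree sums in 𝒯 give c at every node of string depth at least 16.

For each of the 15 smaller positive lengths, locate all fragments of that length by (T3). Scan them from left to right, keeping a counter and the last picked position for each distinct word. This runs all their greedy scans in O(n) time.

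Finally, dissolve every added unary node whose value equals that of its child. The remaining added nodes are exactly the places where c changes inside a suffix-tree edge. The result is the MAST.

Every step is deterministic, uses O(log n)-bit integers, and takes O(n) time and space. ∎
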